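\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbf P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\inv}{\mu^{\rm inv}}

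\begin{document}

\title{Galois invariant multiplication in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilinear algorithms for multiplication in $\F_{q^n}$ whose terms are permuted by the Frobenius automorphism are studied. It is shown that, for every fixed $q$, the least length of such an algorithm divided by $n$ tends to infinity. Thus the linear bound of D.V.\ and G.V.\ Chudnovsky has no Galois invariant counterpart, and the equivariant complexity of Couveignes and Ezome tends to infinity with the degree. A commutative algebraic group is attached to any sequence of invariant algorithms of linear length, and the action of the Frobenius map on this group is shown to lead to a contradiction.
\end{abstract}
\maketitle

\section{Introduction}

The bilinear complexity of the extension $\F_q\subseteq\F_{q^n}$ is the tensor rank of its multiplication. By the method of D.V.\ and G.V.\ Chudnovsky \cite{CC}, completed in \cite{STV}, it grows linearly with $n$ for every fixed $q$; see \cite{Survey} for an account of the subject. Multiplication commutes with the Galois group, so one may ask for algorithms with the same symmetry. Such \emph{Galois invariant} formulae were studied by Randriambololona and Rousseau \cite{RR}, who also extended the linear bound to trisymmetric formulae. Invariance has a practical meaning: in a normal basis the linear steps of an invariant algorithm are cyclic convolutions, as in the elliptic normal bases of Couveignes and Lercier \cite{CL}. This led Couveignes and Ezome \cite{CE} to define the \emph{equivariant complexity} $\nu_q(n)$, which counts the Galois orbits of products, and to prove that $\nu_q(n)=O(\log n)$ for fixed $q$.

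These results leave open whether the Chudnovsky theorem holds in the invariant setting. In other words, are there invariant algorithms of length $O(n)$, and is $\nu_q(n)$ bounded? The construction of \cite{CE} uses cyclic covers of curves, and abelian covers of a fixed curve are known to be asymptotically bad \cite{FPS}. This is an obstacle to one construction, but it says nothing about arbitrary algorithms. As far as we know, all previous lower bounds on the length of invariant algorithms are linear in $n$.

In this paper both questions are answered in the negative, for all $q$ and along every infinite set of degrees. Writing $\inv_q(n)$ for the least length of a Galois invariant algorithm, we prove in Theorem~\ref{thm.main} that
$$
\lim_{n\to\infty}\frac{\inv_q(n)}{n}=\infty .
$$
Consequently $\nu_q(n)\to\infty$ (Corollary~\ref{cor.nu}), and algorithms of linear length cannot even be invariant under subgroups of bounded index in the Galois group (Corollary~\ref{cor.index}). The proof uses compactness and gives no rate of growth.

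In Section~\ref{sec.fourier} an invariant algorithm is transformed into a solution of
$$
\sum_i u_i(x)v_i(y)w_i(xy)=1,\qquad u_i(x^q)=x^qu_i(x)^q,\quad v_i(y^q)=y^qv_i(y)^q,
$$
on a group of roots of unity. The factors $x^q$ and $y^q$ are all that distinguishes the field from the split algebra $\F_q^{\,n}$, for which one term suffices. Analytic equations of the first kind were studied by Buchstaber and Krichever \cite{BK}, and the idea that an addition formula comes from an algebraic group goes back to Weierstrass and, for formal power series, to Barsotti \cite{Bar}. Our functions need not have any regularity. We therefore pass in Section~\ref{sec.array} to a limit object, a \emph{stationary array}, and in Section~\ref{sec.group} we obtain an algebraic group from it by Hrushovski's group configuration theorem. In this use of the theorem on a limit of finite structures we follow Bays and Breuillard \cite{BB}. In Section~\ref{sec.main} we show that the group is a torus, and that the extra factor $x^q$ forces certain degrees to grow although stationarity keeps them bounded along a subsequence.

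\medskip
\noindent{\bf Notation.} A power $q$ of a prime $p$ is fixed, $\Omega$ is an algebraic closure of $\F_q$, and $\Gamma_d\subset\Omega^\times$ is the group of $d$-th roots of unity. The componentwise product of vectors is denoted by $*$, and $\one$ is a column of ones. Powers of tuples and matrices are taken entry by entry. \emph{Echelon form} means reduced row echelon form, with zero rows appended when a given size is required.

\section{Preliminaries}

\subsection{Invariant algorithms}
Let $L=\F_{q^n}$, let $\varphi(a)=a^q$, and let $\Tr:L\to\F_q$ be the trace. Every linear form on $L$ is of the form $a\mapsto\Tr(ua)$.

\begin{definition}
An \emph{algorithm of length $r$} is a family of $r$ non-zero tensors $u_i\otimes v_i\otimes w_i\in L\otimes_{\F_q}L\otimes_{\F_q}L$ such that
$$
ab=\sum_{i=1}^r\Tr(u_ia)\Tr(v_ib)\,w_i,\qquad\text{for all }a,b\in L.
$$
It is \emph{invariant} if the family, counted with multiplicities, is preserved by $\varphi\otimes\varphi\otimes\varphi$. The least length of an invariant algorithm is denoted by $\inv_q(n)$.
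\end{definition}

The equivariant complexity $\nu_q(n)$ of \cite{CE} is the least $\nu$ for which there is a formula
$$
ab=\sum_{i=1}^{\nu}\ \sum_{h\in\Z/n}\Tr(u_i^{q^h}a)\Tr(v_i^{q^h}b)\,w_i^{q^h}.
$$
In a normal basis this formula consists of $3\nu$ cyclic convolutions and $\nu$ componentwise products. Clearly,
\begin{equation}\label{eq.munu}
\inv_q(n)\le n\,\nu_q(n).
\end{equation}

\begin{example}\label{ex.kummer}
Suppose that $n$ divides $q-1$ and $q>2n$. Then $L=\F_q[X]/(X^n-a)$, for a generator $a$ of $\F_q^\times$, and $\varphi$ multiplies $X$ by a primitive $n$-th root of unity. Evaluation and interpolation at two cosets of $\Gamma_n$ in $\F_q^\times$ show that $\nu_q(n)\le2$. Hence it is essential for our results that $q$ is fixed.
\end{example}

\subsection{Group configurations}\label{sec.config}
Let $\Bbbk\subset\KK$ be algebraically closed fields, with $\Bbbk$ uncountable. We write $\cl(Z)$ for the algebraic closure of $\Bbbk(Z)$ in $\KK$. Fields are called \emph{independent} if they are algebraically independent over $\Bbbk$. If $G_1,G_2$ are independent and $K_i\subseteq G_i$, then $\cl(K_1,G_2)$ and $\cl(G_1,K_2)$ are algebraically independent over $\cl(K_1,K_2)$, so that
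\begin{equation}\label{eq.meet}
\cl(K_1,G_2)\cap\cl(G_1,K_2)=\cl(K_1,K_2).
\end{equation}

The following is the abelian group configuration theorem \cite[Theorem~C.2]{BHM} (see also \cite[Theorem~3.3]{BB}) for algebraically closed fields, where definable groups are algebraic. It holds in every characteristic. Call three non-empty subsets of $\{1,2,3\}$ \emph{collinear} if one is the disjoint union of the other two.

\begin{theorem}\label{thm.config}
Let $K_I$, $\emptyset\ne I\subseteq\{1,2,3\}$, be algebraically closed fields between $\Bbbk$ and $\KK$, of finite transcendence degree over $\Bbbk$. Suppose that in each collinear triple every field is algebraic over the other two, and that each other triple, except possibly $K_{12},K_{13},K_{23}$, is independent. Then there are a connected commutative algebraic group $J$ over $\Bbbk$ and generic points $a_1,a_2,a_3\in J(\KK)$ such that $K_I=\cl(\sum_{i\in I}a_i)$, for all $I$.
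\end{theorem}

The conclusion in \cite{BHM} names only six of the fields. The seventh one, say $K_{23}$, is equal to $\cl(a_2+a_3)$, since both lie in $\cl(K_2,K_3)\cap\cl(K_1,K_{123})$, which has transcendence degree at most $\dim J$. We also need \cite[Theorem~1]{Zie}, in the following form.

\begin{lemma}\label{lem.ziegler}
Let $G$ be a commutative algebraic group over $\Bbbk$ and let $a,b\in G(\KK)$. If $a$, $b$ and $a+b$ are pairwise independent, then $a$ and $b$ are generic points of cosets, defined over $\Bbbk$, of one connected algebraic subgroup of $G$.
\end{lemma}

For a connected commutative group $J$ over $\Bbbk$ put $\bar J=J(\KK)/J(\Bbbk)$. The field $\cl(a)$ and the property of being generic depend only on the class of $a$ in $\bar J$. An isogeny $J'\to J$ induces an isomorphism $\bar J'\to\bar J$ that preserves both.

\section{The Fourier transform of an invariant algorithm}\label{sec.fourier}

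In this section we derive the functional equation and extract from it a matrix-valued function that is compatible with the Frobenius map. Fix a positive integer $\nu$ and write $n=p^\kappa d$, with $p\nmid d$. Let $\sigma$ act on polynomials and power series over $\Omega$ by raising the coefficients to the power $q$.

\begin{lemma}\label{lem.fourier}
If $\inv_q(n)\le\nu n$, then there are a set $I$ with at most $\nu d$ elements and $u,v,w\in(\Omega[X]/(X^n-1))^I$ such that:
\begin{enumerate}
\item $\sigma u=X^{-1}u$, $\sigma v=X^{-1}v$ and $\sigma w=Xw$;
\item $\sum_{i\in I}u_i(X)v_i(Y)w_i(XY)\equiv1$ modulo $(X^l-1,Y^l-1)$, for $l=d$ and, if $\kappa\geq1$, for $l=p^{\kappa-1}$;
\item the average over $x\in\Gamma_d$ of the number of non-zero coordinates of $u(x)$ is at most $\nu$, and the same holds for $v$ and $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split an invariant algorithm into orbits. Let $U_i\otimes V_i\otimes W_i$ represent the $i$-th orbit, of length $m_i$, and put $s_i=n/m_i$. Thus $\sum_i1/s_i\le\nu$. The elements $U_i,V_i,W_i$ are eigenvectors of $\varphi^{m_i}$, with eigenvalues in $\F_q^\times$ whose orders divide $s_i$ and whose product is $1$. The maps $(a,b)\mapsto a^{q^j}b^{q^k}$, $j,k\in\Z/n$, are linearly independent over $L$. Therefore
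$$
\sum_i\sum_{h=0}^{m_i-1}U_i^{q^{h+j}}V_i^{q^{h+k}}W_i^{q^h}=\delta_{j0}\delta_{k0}.
$$
Put $u_i=\sum_{h\in\Z/n}U_i^{q^h}X^h$ and $v_i=\sum_{h\in\Z/n}V_i^{q^h}X^h$. Multiplying by $X^jY^k$ and summing, we obtain
\begin{equation}\label{eq.orbits}
\sum_iu_i(X)v_i(Y)\sum_{h=0}^{m_i-1}W_i^{q^h}(XY)^{-h}=1 .
\end{equation}
If $\epsilon$ is the eigenvalue of $U_i$, then $u_i$ is a multiple of
\begin{equation}\label{eq.geom}
\sum_{k=0}^{s_i-1}(\epsilon X^{m_i})^k .
\end{equation}
Suppose that $p\mid s_i$. Then $\epsilon^{s_i/p}=1$, and \eqref{eq.geom} is divisible by $\sum_{k<p}X^{kn/p}=(X^{n/p}-1)^{p-1}$. So the $i$-th term of \eqref{eq.orbits} vanishes modulo both ideals in (b).

Let $I=\{i\mid p\nmid s_i\}$. For $i\in I$ we have $s_i\mid d$, hence $|I|\le\nu d$. Put $w_i=s_i^{-1}\sum_{h\in\Z/n}W_i^{q^h}X^{-h}$. Since every tensor in the orbit occurs $s_i$ times as $h$ runs through $\Z/n$, the $i$-th term of \eqref{eq.orbits} equals $u_i(X)v_i(Y)w_i(XY)$. This proves (b), while (a) is immediate. Finally, \eqref{eq.geom} vanishes at $x\in\Gamma_d$ unless $\epsilon x^{m_i}=1$, and this equation has at most $\gcd(m_i,d)=d/s_i$ solutions. The same argument applies to $v_i$ and $w_i$, and (c) follows.
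\end{proof}

Since $f(X)^q=(\sigma f)(X^q)$, property (a) implies
\begin{equation}\label{eq.frobuv}
u(X^q)=X^qu(X)^q,\qquad v(X^q)=X^qv(X)^q,\qquad w(X^q)=X^{-q}w(X)^q .
\end{equation}
For an $N\times(N+1)$ matrix $c$ we write $c=(c^0|c^1)$, where $c^1$ is the last column.

\begin{definition}\label{def.computed}
An $N\times(N+1)$ matrix $c$ is \emph{computed from} pairs of vectors $(\ell_k,\ell'_k)$, $1\le k\le N$, if either $c=0$ or $c$ is the echelon form of a matrix $(C|\one)$ with the following properties. The rows of $C$ are linearly independent, and each entry in the $k$-th row is zero or the product of a coordinate of $\ell_k$ with a coordinate of $\ell'_k$.
\end{definition}

For vectors of a given length, this condition is a finite Boolean combination of polynomial equations over $\F_p$. It implies that the entries of $c$ lie in the field generated by the coordinates of the vectors.

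\begin{proposition}\label{prop.tame}
There are integers $N,M$ and a number $\delta>0$, depending only on $\nu$, with the following property. If $\inv_q(n)\le\nu n$, then there are functions $c:\Gamma_d\to\Omega^{N\times(N+1)}$ and $\ell:\Gamma_d\to\Omega^M$ such that:
\begin{enumerate}
\item $c^0(z^q)=c^0(z)^q$ and $c^1(z^q)=z^{-q}c^1(z)^q$, for all $z$;
\item $c^1(z)\ne0$ for at least half of all $z\in\Gamma_d$;
\item for every $z$, and for independent uniformly distributed $x_1,\dots,x_N\in\Gamma_d$, the matrix $c(z)$ is computed from the pairs $(\ell(x_k),\ell(z/x_k))$ with probability at least $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $u,v,w$ as in Lemma~\ref{lem.fourier} and order the set $I$. Put $N=2\nu$, $\eta=1/(2N)$ and $M_0=4\nu/\eta$. Let $\ell(x)$, of length $M=2M_0$, list the first $M_0$ non-zero coordinates of $u(x)$ and the first $M_0$ non-zero coordinates of $v(x)$, padded with zeros.

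If $w(z)$ has more than $N$ non-zero coordinates, put $c(z)=0$. By Lemma~\ref{lem.fourier}~(c) this happens for at most half of all $z$. Otherwise let $\pi_z:\Omega^I\to\Omega^N$ list the coordinates in the support of $w(z)$, padded with zeros, and put $P_z(x)=\pi_z(u(x)*v(z/x))$. Then
\begin{equation}\label{eq.pair}
P_z(x)\cdot\pi_z(w(z))=1,\qquad\text{for all }x\in\Gamma_d .
\end{equation}
For a subspace $V\subseteq\Omega^N$, let $m_z(V)$ be the proportion of those $x$ for which $P_z(x)\in V$. The function $f(V)=m_z(V)-\eta\dim V$ satisfies
$$
f(V+V')+f(V\cap V')\ge f(V)+f(V').
$$
Hence there is a unique largest subspace $V(z)$ at which $f$ attains its maximum. Since $f(V(z))\ge f(\Omega^N)=1/2$, it contains some $P_z(x)$. Let $c^0(z)$ be the echelon matrix with row space $V(z)$, and put $c^1(z)=c^0(z)\pi_z(w(z))$. By \eqref{eq.pair}, $c^1(z)\ne0$, which proves (b).

By \eqref{eq.frobuv}, $\pi_{z^q}=\pi_z$ and $P_{z^q}(x^q)=z^qP_z(x)^q$. The uniqueness of $V(z)$ gives $V(z^q)=V(z)^q$, and (a) follows.

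For every proper subspace $V'\subset V(z)$, maximality implies $m_z(V(z))-m_z(V')\ge\eta$. The proportion of $x$ for which $u(x)$ or $v(z/x)$ has more than $M_0$ non-zero coordinates is at most $2\nu/M_0=\eta/2$. Choose $x_1,x_2,\dots$ one after another. With probability at least $\delta=(\eta/2)^N$, the vectors $P_z(x_k)$, $k\le\dim V(z)$, form a basis of $V(z)$ and none of these $x_k$ is of the exceptional kind. If $C$ is the matrix with these rows, then $c(z)$ is the echelon form of $(C|\one)$, by \eqref{eq.pair}. This proves (c).
\end{proof}

When $d$ stays bounded, the roots of unity are replaced by the formal multiplicative group.

\begin{proposition}\label{prop.wild}
Suppose that $\inv_q(n)\le\nu n$ for $n=p^\kappa d$, with a fixed $d$ and arbitrarily large $\kappa$. Put $N=\nu d$. Then there are $u,v,w\in\Omega[[X-1]]^N$ that satisfy \eqref{eq.frobuv} and $\sum_iu_i(X)v_i(Y)w_i(XY)=1$.
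\end{proposition}

\begin{proof}
For each $j$, consider the triples in $(\Omega[X]/(X-1)^{p^j})^N$ that satisfy Lemma~\ref{lem.fourier}~(a) and the identity in Lemma~\ref{lem.fourier}~(b) with $l=p^j$. They form a non-empty set. This set is finite, since an equation $\sigma f=X^{\pm1}f$ leaves at most $q$ choices for each coefficient of $f$, in powers of $X-1$, once the preceding ones are known. The inverse limit of these sets is therefore non-empty.
\end{proof}

\section{Stationary arrays}\label{sec.array}

We now describe a limit object that covers both cases of the previous section. Let $R=\Z[1/p]$ and let $\Lambda$ be the free $R$-module with basis $\lambda_1,\lambda_2,\dots$. A family in $\Lambda$ is \emph{unimodular} if each of its finite subfamilies is part of a basis. An endomorphism $\rho$ of $\Lambda$ is \emph{admissible} if $(\rho\lambda_i)_i$ is unimodular.

Fix $N$ and $M$. Consider the polynomial ring over $\F_p$ whose variables are, for each $\gamma\in\Lambda$, a symbol $x(\gamma)$ and the entries of an $N\times(N+1)$ matrix $c(\gamma)$ and of a vector $\ell(\gamma)$ of length $M$. An \emph{array} is a prime ideal of this ring. We regard the variables as elements of the residue field $\cF$. For a submodule $\Lambda'\subseteq\Lambda$, the subfield generated by the variables with $\gamma\in\Lambda'$ is denoted by $\cF(\Lambda')$.

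The arrays form a compact metrisable space $\cX$, in which finite Boolean combinations of polynomial equations define the closed and open sets. An admissible $\rho$ induces a continuous map $\rho^*:\cX\to\cX$, which reads an array at $\rho\gamma$ instead of $\gamma$. All transcendence degrees and dimensions used below are Borel functions on $\cX$, since they are defined by countably many polynomial conditions.

\begin{definition}\label{def.array}
Let $\Lambda_1$ be the span of $\lambda_2,\lambda_3,\dots$. A \emph{stationary array} is a Borel probability measure $\bP$ on $\cX$, invariant under $\rho^*$ for all admissible $\rho$, such that almost surely:
\begin{enumerate}
\item $x:\Lambda\to\cF^\times$ is a homomorphism, and $x(\lambda_1)$ is transcendental over $\cF(\Lambda_1)$;
\item $c^0(q\lambda_1)=c^0(\lambda_1)^q$ and $c^1(q\lambda_1)=x(\lambda_1)^{-q}c^1(\lambda_1)^q$;
\item $c^1(\lambda_1+\alpha)\ne0$ for some $\alpha\in\Lambda_1$;
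\item the entries of all the matrices $c(\lambda_1+\alpha)$, $\alpha\in\Lambda_1$, generate an extension of $\cF(\Lambda_1)$ of finite transcendence degree.
\end{enumerate}
\end{definition}

By invariance, (a)--(d) hold almost surely for any given infinite unimodular sequence in place of $(\lambda_i)$. In particular, for all unimodular $\gamma$ and all $Q=q^j$, $j\ge0$, induction gives
\begin{equation}\label{eq.frobc}
c^0(Q\gamma)=c^0(\gamma)^Q,\qquad c^1(Q\gamma)=x(\gamma)^{-jQ}c^1(\gamma)^Q .
\end{equation}

\begin{theorem}\label{thm.exist}
If $\inv_q(n)\le\nu n$ for infinitely many $n$, then there exists a stationary array.
\end{theorem}

\begin{proof}
Write these degrees as $n=p^\kappa d$. Along a subsequence, either $d\to\infty$, or $d$ is constant and $\kappa\to\infty$.

\emph{Suppose that $d\to\infty$.} Choose a homomorphism $x:\Lambda\to\Gamma_d$ according to the Haar measure, and put $c(\gamma)=c(x(\gamma))$ and $\ell(\gamma)=\ell(x(\gamma))$, with the functions of Proposition~\ref{prop.tame}. The values of $x$ on a unimodular family are independent and uniformly distributed. Hence the resulting measure $\bP_n$ on $\cX$ is invariant. Let $\bP$ be a weak limit of a subsequence of the $\bP_n$. It is invariant, and bounds on the probabilities of closed and open sets pass to the limit.

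Property (b) and the first part of (a) are clear. Take a polynomial of degree $k$ whose coefficients are polynomials in the variables indexed by $\Lambda_1$. The $\bP_n$-probability that it is non-zero and vanishes at $x(\lambda_1)$ is at most $k/d$. There are countably many such polynomials, so (a) follows. The probability that $c^1(\lambda_1+\lambda_i)=0$ for $2\le i\le k+1$ is at most $2^{-k}$, which gives (c).

To prove (d), divide the indices $i\ge2$ into consecutive blocks $I_1,I_2,\dots$ of length $N$. For $\alpha\in\Lambda_1$, let $\mathcal E(\alpha,l)$ be the event that $c(\lambda_1+\alpha)$ is computed from the pairs
$$
\big(\ell(\lambda_1+\lambda_i),\ \ell(\alpha-\lambda_i)\big),\qquad i\in I_l .
$$
Discard the finitely many blocks that meet the support of $\alpha$. The elements $\lambda_1+\lambda_i$, for the remaining $i$, form a unimodular family together with $\lambda_1+\alpha$. Thus, under $\bP_n$ and conditionally on $x(\lambda_1+\alpha)$, the remaining events $\mathcal E(\alpha,l)$ are independent and have probability at least $\delta$. By Chebyshev's inequality, the probability that fewer than $\delta k/2$ of the first $k$ of them occur is at most $1/(\delta^2k)$. The same bound holds for $\bP$. By the Borel--Cantelli lemma, almost surely, for every $\alpha$ and all sufficiently large $j$, the event $\mathcal E(\alpha,l)$ occurs for at least $\delta2^j/3$ of the indices $l\le2^j$.

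Now take $r$ entries of matrices $c(\lambda_1+\alpha)$ that are algebraically independent over $\cF(\Lambda_1)$. By averaging over $l$, there is a block $I_l$ such that at least $\delta r/3$ of them lie in the field
$$
\cF(\Lambda_1)\big(\ell(\lambda_1+\lambda_i)\mid i\in I_l\big).
$$
Therefore $r\le3MN/\delta$, and (d) holds.

\emph{Suppose that $d$ is constant.} Take $u,v,w$ as in Proposition~\ref{prop.wild} and expand
$$
u(X)*v(Z/X)=\sum_{j\ge0}P_j(Z)(X-1)^j,\qquad P_j\in\Omega[[Z-1]]^N .
$$
Let $c^0(Z)$ be the echelon matrix whose row space is the span of the $P_j$ over $\Omega((Z-1))$, let $r$ be its rank, and put $c^1(Z)=c^0(Z)w(Z)$. Since $P_0\cdot w=1$, we have $c^1\neq0$.

Let $\mathcal O_m=\bigcup_k\Omega[[T_1^{1/p^k},\dots,T_m^{1/p^k}]]$, and work in the field of fractions of $\bigcup_m\mathcal O_m$. Define a homomorphism $x$ by $x(\lambda_i)=1+T_i$. Put $\ell(\gamma)=(u(x(\gamma)),v(x(\gamma)))$, $c(0)=0$ and $c(\gamma)=c(x(\gamma))$ for $\gamma\ne0$. The last substitution makes sense because $x(\gamma)\ne1$. Each $\rho\in GL_m(R)$ induces, by substitution, an $\Omega$-algebra automorphism of $\mathcal O_m$ that sends $x(\gamma)$ to $x(\rho\gamma)$ and commutes with the evaluation of power series. An admissible endomorphism agrees with such a $\rho$ on any given finite set. Hence we have defined a point of $\cX$ fixed by all $\rho^*$. Let $\bP$ be concentrated at this point. Properties (a) and (c) are clear.

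We claim that, for every unimodular family $\gamma,\gamma_1,\dots,\gamma_r$, the matrix $C$ with rows $u(x(\gamma_k))*v(x(\gamma-\gamma_k))$ has rank $r$, and that $c(\gamma)$ is the echelon form of $(C|\one)$. By invariance we may assume that $\gamma=\lambda_1$ and $\gamma_k=\lambda_{k+1}$. Every linear form that vanishes on all $P_j(1+T_1)$ vanishes on the rows of $C$. If $P_{j_1},\dots,P_{j_r}$ are linearly independent, then the coefficient of $T_2^{j_1}\cdots T_{r+1}^{j_r}$ in some maximal minor of $C$ is non-zero. Since $Cw(1+T_1)=\one$, the claim follows.

Replacing the family by its multiple by $q$ replaces $C$ by $x(\gamma)^qC^q$, in view of \eqref{eq.frobuv}. This proves (b). Finally, take $\gamma=\lambda_1+\alpha$ and $\gamma_k=\lambda_1+\lambda_{i_k}$, with large indices $i_k$. The claim shows that $\mathcal E(\alpha,l)$ occurs for all large $l$, and (d) follows as before.
\end{proof}

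We need two consequences of stationarity. The first uses a device familiar from the theory of exchangeability (cf.\ \cite{Kal}): two finite random variables with the same law, one of which dominates the other, are almost surely equal. For a non-zero element $t$ of an extension of $\cF$, put
$$
c_t(\gamma)=\big(x(\gamma),\ c^0(\gamma),\ t\,c^1(\gamma)\big).
$$

\begin{lemma}\label{lem.stat}
Let $A''$ be spanned by an infinite sequence which, together with $\beta\in\Lambda$, is unimodular. Let $A'$ be spanned by an infinite subsequence, and let $t$ be an indeterminate. Then, almost surely:
\begin{enumerate}
\item $\cF(A'+R\beta)$ and $\cF(A'')$ are algebraically independent over $\cF(A')$;
\item the entries of $c_t(\beta+\alpha)$, $\alpha\in A''$, are algebraic over the field generated by $\cF(A'')$ and the entries of $c_t(\beta+\alpha)$, $\alpha\in A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
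(a) Let $\xi$ be a finite tuple of variables indexed by elements of $A'+R\beta$. Their indices involve only $\beta$ and finitely many basis vectors of $A'$. Enumerate the bases of $A'$ and $A''$ so that both begin with these vectors. By invariance, $\trdeg(\xi/\cF(A'))$ and $\trdeg(\xi/\cF(A''))$ have the same law. The first dominates the second, so they are almost surely equal.

(b) Let $g(A')$ be the transcendence degree of the family $c_t(\beta+A')$ over $\cF(A')$, and define $g(A'')$ similarly. These variables have the same law, and they are finite by Definition~\ref{def.array}~(a) and (d). By part (a), $c_t(\beta+A')$ still has transcendence degree $g(A')$ over $\cF(A'')$. Hence $g(A'')\ge g(A')$, so almost surely $g(A'')=g(A')$. This is the assertion.
\end{proof}

From now on the basis of $\Lambda$ is divided into two infinite sequences $(\alpha_i)$ and $(\beta_i)$, which span submodules $A$ and $B$. We write $A_1$ and $A_2$ for the spans of the $\alpha_i$ with odd and with even $i$.

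For a finite tuple $\xi$ in an extension of a field $F$, let $H(\xi/F;r)$ be the dimension of the $F$-span of the monomials in $\xi$ of degree at most $r$. By the theory of Hilbert polynomials, the number
$$
D(\xi/F)=\sup_{r\ge0}\frac{H(\xi/F;r)}{(r+1)^{\trdeg(\xi/F)}}
$$
is finite. Take finite sets $S\subset A_1$, $S'\subset A_2$ and indeterminates $t,s$. With $Q=q^j$ and $\epsilon$ running through $\pm1$, put
\begin{equation}\label{eq.xi}
\begin{gathered}
\xi_j=\big(c_{t^\epsilon}(Q(\epsilon\beta_1+\alpha))\big)_{\epsilon,\,\alpha\in S},\qquad
\xi'=\big(c_{s^\epsilon}(\epsilon\beta_2+\alpha)\big)_{\epsilon,\,\alpha\in S'},\\
F_j=\cF(A)\Big(c_{(ts)^\epsilon}\big(\epsilon(Q\beta_1+\beta_2)+\alpha\big)\ \Big|\ \epsilon=\pm1,\ \alpha\in A\Big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem.tight}
Almost surely, for all $S$, $S'$ and $m\ge1$, the numbers $D_j=D(\xi_j,\xi'/F_j)$ are bounded along an infinite set of multiples $j$ of $m$.
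\end{lemma}

\begin{proof}
Let $\rho_j$ multiply $\beta_1$ and $A_1$ by $Q$ and fix the other basis vectors. This is an automorphism of $\Lambda$ that preserves $A$, and $D_j=D_0\circ\rho_j^*$. Hence all $D_j$ have the same law. By Fatou's lemma,
$$
\bP\big(\liminf_jD_{mj}>C\big)\le\bP(D_0>C),
$$
and the right hand side tends to $0$ as $C\to\infty$. There are countably many choices of $S$, $S'$ and $m$.
\end{proof}

\section{The algebraic group of a stationary array}\label{sec.group}

Throughout this section a stationary array is assumed to exist. Fix one array for which the following countably many almost sure statements hold:
\begin{itemize}
\item equations \eqref{eq.frobc}, and Definition~\ref{def.array} for the sequences $\beta,\alpha_1,\alpha_2,\dots$, with $\beta\in B$ unimodular;
\item Lemma~\ref{lem.stat} for $A'=A$, $A''=A+R\beta'_1+\dots+R\beta'_r$ and $\beta$, whenever $\beta,\beta'_1,\dots,\beta'_r$ is a unimodular family in $B$;
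\item Lemma~\ref{lem.stat} for $A'=A_1$ or $A_2$, $A''=A$ and all unimodular $\beta\in B$;
\item Lemma~\ref{lem.tight}.
\end{itemize}
Choose an uncountable algebraically closed field $\Bbbk\supset\cF(A)$ that is algebraically independent from $\cF$ over $\cF(A)$. Let $\KK$ be an algebraically closed field of infinite transcendence degree over the composite $\Bbbk\cF$. We use the conventions of Section~\ref{sec.config}.

Consider the abelian group $E=B\times\KK^\times$, written additively. A family of elements $e_i=(b_i,t_i)$ is called \emph{generic} if the $b_i$ are unimodular and the $t_i$ are algebraically independent over $\Bbbk\cF$. Generic families of length $r$ are permuted by $GL_r(\Z)$. Given finitely many elements of $E$, we call $(\beta_i,t)$ \emph{new} if $\beta_i$ does not occur in their first components and $t$ is transcendental over the field generated by $\Bbbk\cF$ and their second components. New elements always exist. For a generic $e=(\beta,t)$ put
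$$
K(e)=\cl\big(c_t(\beta+\alpha),\ c_{t^{-1}}(-\beta+\alpha)\mid\alpha\in A\big).
$$
This field has finite transcendence degree over $\Bbbk$, it contains $x(\beta)\notin\Bbbk$, and $K(-e)=K(e)$.

\begin{lemma}\label{lem.K}
The fields $K(e_i)$ of a generic family are independent. If $(e,f)$ is generic, then each of $K(e)$, $K(f)$ and $K(e+f)$ is algebraic over the other two.
\end{lemma}

\begin{proof}
For $e=(\beta,t)$ put $G(e)=\cl(\cF(A+R\beta),t)\supseteq K(e)$. By Lemma~\ref{lem.stat}~(a) and the choice of $\Bbbk$, the fields $G(e_i)$ are independent. This proves the first claim.

Let $f=(\beta',s)$. Lemma~\ref{lem.stat}~(b), applied to $\pm\beta$ and $A''=A+R\beta'$, gives $K(e+f)\subseteq\cl(K(e),G(f))$. By symmetry, $K(e+f)\subseteq\cl(G(e),K(f))$. Thus $K(e+f)\subseteq\cl(K(e),K(f))$, by \eqref{eq.meet}. The other inclusions follow from this one, applied to the generic pairs $(e+f,-f)$ and $(e+f,-e)$.
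\end{proof}

\begin{definition}
Let $J$ be a connected commutative algebraic group over $\Bbbk$. A \emph{chart} in $J$ for a generic pair $(e,f)$ is a pair of generic elements $a,b\in\bar J$ such that
$$
\cl(a)=K(e),\qquad\cl(b)=K(f),\qquad\cl(a+b)=K(e+f).
$$
\end{definition}

\begin{lemma}\label{lem.chart}
Every generic pair $(e,f)$ has a chart in some group. If $(a,b)$ is a chart for $(e,f)$ in $J$, then:
\begin{enumerate}
\item $b$ is the only element of $\bar J$ that forms such a chart with $a$;
\item if $(e,f,f')$ is generic, then there is $b'\in\bar J$ such that $(a,b')$, $(b,b')$ and $(a+b,b')$ are charts for $(e,f')$, $(f,f')$ and $(e+f,f')$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
For a generic triple $(e_1,e_2,e_3)$, the fields $K_I=K(\sum_{i\in I}e_i)$ satisfy the hypotheses of Theorem~\ref{thm.config}. This follows by Lemma~\ref{lem.K}, since the triples that are required to be independent are obtained from $(e_1,e_2,e_3)$ by matrices in $GL_3(\Z)$. In particular, charts exist.

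Let $(a_1,a_2)$ be another chart for $(e,f)$, in a group $J'$. Apply Lemma~\ref{lem.ziegler} to representatives of $(a_1,a)$ and $(a_2,b)$ in $J'\times J$. It yields a connected subgroup $U$, both of whose projections are isogenies. These projections define an isomorphism $\theta:\bar J'\to\bar J$ that preserves $\cl$ and genericity, with $\theta a_1=a$ and $\theta a_2=b$. If $J'=J$ and $a_1=a$, then $U$ is the diagonal and $a_2=b$. This proves (a). For (b), apply Theorem~\ref{thm.config} to the triple $(e,f,f')$ and put $b'=\theta a_3$.
\end{proof}

Fix a generic element $e_0=(\beta_3,t_0)$, and call $e\in E$ \emph{regular} if $(e_0,e)$ is generic. In what follows, new elements are always new also with respect to $e_0$.

\begin{theorem}\label{thm.group}
There are a connected commutative algebraic group $J$ over $\Bbbk$ and a homomorphism $h:E\to\bar J$ such that, for every regular $e$, the element $h(e)$ is generic and $\cl(h(e))=K(e)$.
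\end{theorem}

\begin{proof}
Take a regular $f_0$ and a chart $(a_0,b_0)$ for $(e_0,f_0)$ in a group $J$. Let $e$ be regular and let $f$ be new with respect to $f_0$ and $e$. Applying Lemma~\ref{lem.chart}~(b) to $(e_0,f_0,f)$ and then to $(e_0,f,e)$, we find a chart $(a_0,h(e))$ for $(e_0,e)$. By Lemma~\ref{lem.chart}~(a), $h(e)$ is unique.

Suppose that $(e_0,e,f)$ is generic. By Lemma~\ref{lem.chart}, $(h(e),h(f))$ is a chart for $(e,f)$. Apply Lemma~\ref{lem.chart}~(b) to $(e,f,e_0)$. The resulting element forms a chart for $(e,e_0)$ with $h(e)$, so it is $a_0$. Hence $(h(e)+h(f),a_0)$ is a chart for $(e+f,e_0)$, that is,
\begin{equation}\label{eq.add}
h(e+f)=h(e)+h(f).
\end{equation}

Now let $z\in E$ be arbitrary, and suppose that $e$ and $e+z$ are regular. For a new $f$, the triples $(e_0,e,f-e)$ and $(e_0,e+z,f-e)$ are generic, so \eqref{eq.add} gives
$$
h(e+z)-h(e)=h(f+z)-h(f).
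$$
Since one $f$ can serve for any two choices of $e$, the left hand side depends only on $z$. It is additive in $z$, and by \eqref{eq.add} it equals $h(z)$ when $z$ is regular. This is the required homomorphism.
\end{proof}

The Frobenius relation \eqref{eq.frobc} is encoded in the endomorphism
$$
\tau:E\to E,\qquad(\beta,t)\mapsto(q\beta,\ t^qx(\beta)^q).
$$
For $e=(\beta,t)$ write $\hat e=(0,x(\beta))$. Then, for $Q=q^j$,
\begin{equation}\label{eq.tau}
\tau^je=(Q\beta,\ t^Qx(\beta)^{jQ})=Q(e+j\hat e).
\end{equation}
Since $q$ is invertible in $R$, applying $\tau$ to one member of a generic family gives a generic family.

\begin{proposition}\label{prop.psi}
The group $J$ is semi-abelian. For every regular $e$, there are an integer $m\ge1$ and a non-zero endomorphism $\psi$ of $J$ such that
$$
h(\tau^je)=q^j\Big(1+\frac jm\,\psi\Big)h(e),\qquad\text{for all multiples $j\ge0$ of }m .
$$
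\end{proposition}

\begin{proof}
The element $h(\tau e)=q\,h(e+\hat e)$ is generic. Hence multiplication by $q$ is surjective on $J$ and has finite kernel. By Chevalley's theorem, $J$ is an extension of an abelian variety by the product of a torus and a connected unipotent group. The latter is killed by a power of $q$, so it is trivial.

Let $e=(\beta,t)$, and take $f=(\beta',s)$ and $f'$ such that $(e_0,e,f,f')$ is generic. The element $f+\hat e=(\beta',s\,x(\beta))$ is regular, and $K(f+\hat e)\subseteq\cl(K(f),x(\beta))$. Therefore
$$
\cl(h(\hat e))=\cl\big(h(f+\hat e)-h(f)\big)\subseteq\cl(K(e),K(f)).
$$
The same holds with $f'$ in place of $f$, so $\cl(h(\hat e))\subseteq K(e)$, by \eqref{eq.meet}.

Suppose that $h(\hat e)=0$. Then $K(f+\hat e)=K(f)$. By Definition~\ref{def.array}~(c), some $c^1(\beta'+\alpha)$ has a non-zero entry $y$, and both $sy$ and $s\,x(\beta)y$ lie in $K(f)$. This gives $x(\beta)\in K(f)\cap K(e)=\Bbbk$, a contradiction. Hence $h(\hat e)\ne0$.

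The pair $(h(e),h(\hat e))$ is additive in $e$, and it generates $K(e)$ up to algebraic closure for every regular $e$. Its values at $e$, $f$ and $e+f$ are thus pairwise independent. By Lemma~\ref{lem.ziegler}, it is represented by a generic point of a connected subgroup $U\subseteq J\times J$, and the first projection $\pi_1:U\to J$ is an isogeny. Let $m$ be the degree of $\pi_1$. There is a homomorphism $\pi':J\to U$ such that $\pi'\pi_1$ is multiplication by $m$. Put $\psi=\pi_2\pi'$. Then $m\,h(\hat e)=\psi h(e)$. Multiplication by $m$ is an isogeny of the semi-abelian variety $J$, hence it is injective on $\bar J$. Thus $\psi\ne0$, and the formula follows by \eqref{eq.tau}.
\end{proof}

\section{Superlinearity}\label{sec.main}

It remains to compare the formula of Proposition~\ref{prop.psi} with the bound of Lemma~\ref{lem.tight}.

\begin{theorem}\label{thm.none}
Stationary arrays do not exist.
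\end{theorem}

\begin{proof}
Suppose that there is one, and keep the notation of Section~\ref{sec.group}. Take $e=(\beta_1,t)$ and $f=(\beta_2,s)$ such that $(e_0,e,f)$ is generic. Let $a,b\in J(\KK)$ represent $h(e)$ and $h(f)$, put $g=\dim J$, and take $m$ and $\psi$ as in Proposition~\ref{prop.psi}. For a multiple $j$ of $m$ write
$$
Q=q^j,\qquad\phi_j=Q\Big(1+\frac jm\,\psi\Big),\qquad K_j=K(\tau^je+f).
$$
Since $\phi_ja$ represents the generic element $h(\tau^je)$, the map $\phi_j$ is an isogeny and $K(\tau^je)=K(e)$. By Lemma~\ref{lem.K} and Theorem~\ref{thm.group}, $a$ is generic over $K_j$ and
\begin{equation}\label{eq.rel}
b+\phi_ja\in J(K_j).
\end{equation}

\emph{Step 1: a uniform bound on Hilbert functions.} By Lemma~\ref{lem.stat}~(b) and the finiteness of transcendence degrees, there are finite sets $S\subset A_1$ and $S'\subset A_2$ for which the tuples $\xi=\xi_0$ and $\xi'$ of \eqref{eq.xi} satisfy $\cl(\xi)=K(e)$ and $\cl(\xi')=K(f)$.

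In $\xi_j$ and $F_j$ replace $t$ by $t^Qx(\beta_1)^{jQ}$. This element and $s$ are algebraically independent over $\cF$, so $D_j$ does not change. After the replacement $\cl(F_j)=K_j$, by \eqref{eq.tau}. Furthermore, by \eqref{eq.frobc},
$$
\big(t^Qx(\beta_1)^{jQ}\big)^{\epsilon}\,c^1\big(Q(\epsilon\beta_1+\alpha)\big)
=x(\alpha)^{-jQ}\big(t^\epsilon c^1(\epsilon\beta_1+\alpha)\big)^Q .
$$
Hence the entries of $\xi_j$ become those of $\xi^Q$, up to non-zero factors in $\cF(A)$. The transcendence degree of $(\xi^Q,\xi')$ over $K_j$ is $g$. It is also $g$ over $F_j$, since $\Bbbk$ is algebraically independent from $\cF(t,s)$ over $\cF(A)$. Lemma~\ref{lem.tight} now yields an infinite set $\mathcal J$ of multiples of $m$ and a constant $D$ such that
\begin{equation}\label{eq.hilb}
H(\xi^Q,\xi'/K_j;r)\le D(r+1)^g,\qquad\text{for all }j\in\mathcal J,\ r\ge0 .
\end{equation}

\emph{Step 2: a uniform bound on field degrees.} Let $\ba$ and $\bb$ be any finite tuples generating the fields $\Bbbk(a)$ and $\Bbbk(b)$ over $\Bbbk$. There is a non-zero $y\in\Bbbk[\xi]$ such that the entries of $y\ba$ are integral over $\Bbbk[\xi]$. Reducing powers by their integral equations, we find a constant $C$ and a set of at most $C$ elements with the following property. For every $r$, the product of $y^r$ with any monomial in $\ba$ of degree at most $r$ is a linear combination of these elements, whose coefficients are polynomials in $\xi$ over $\Bbbk$ of degree at most $Cr$. Raising these relations to the power $Q$ shows that the same holds for $\ba^Q$ and $\xi^Q$, with the same $C$. A similar statement holds for $\bb$ and $\xi'$. Together with \eqref{eq.hilb} this gives a constant $D'$ such that
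$$
H(\ba^Q,\bb/K_j;r)\le D'(r+1)^g,\qquad\text{for all }j\in\mathcal J,\ r\ge0 .
$$
Let $z$ consist of $g$ entries of $(\ba^Q,\bb)$ that are algebraically independent over $K_j$. The field $K_j(\ba^Q,\bb)$ has a finite basis of monomials over $K_j(z)$. The products of these basis elements with the monomials in $z$ are linearly independent over $K_j$. Counting those of degree at most $r$ and letting $r\to\infty$, we obtain
\begin{equation}\label{eq.deg}
[K_j(\ba^Q,\bb):K_j(z)]\le g!\,D',\qquad\text{for all }j\in\mathcal J .
\end{equation}

\emph{Step 3: $J$ is a torus.} Let $g'$ be the dimension of the abelian quotient of $J$. Multiplication by $Q$ has degree $Q^{g+g'}$ on $J$, so $\deg\phi_j\ge Q^{g+g'}$. By \eqref{eq.rel}, $K_j(b)=K_j(\phi_ja)$, and this subfield has index $\deg\phi_j$ in $K_j(a)$. Since $K_j$ is perfect, $K_j(\ba^Q)$ has index $Q^g$ in $K_j(a)$. Therefore
$$
[K_j(\ba^Q,\bb):K_j(\bb)]\ge\frac{\deg\phi_j}{Q^g}\ge Q^{g'} .
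$$
Choosing $z$ among the entries of $\bb$ in \eqref{eq.deg}, we conclude that $g'=0$.

\emph{Step 4: the contradiction.} Identify $J$ with $\mathbb G_m^{\,g}$, and take for $\ba=(a_1,\dots,a_g)$ and $\bb=(b_1,\dots,b_g)$ the coordinates of $a$ and $b$. The endomorphism $\psi$ is a non-zero integer matrix $(\psi_{ik})$, and \eqref{eq.rel} reads
$$
b_i\prod_{k=1}^g\big(a_k^Q\big)^{\delta_{ik}+j\psi_{ik}/m}\in K_j^\times,\qquad i=1,\dots,g .
$$
The elements $a_k^Q$ are algebraically independent over $K_j$. Choose $i$ and $k$ with $\psi_{ik}\ne0$, and let $z$ consist of $b_i$ and the $a_l^Q$ with $l\ne k$. For large $j$ this is a transcendence basis, and
$$
[K_j(\ba^Q,\bb):K_j(z)]=\big|\delta_{ik}+j\psi_{ik}/m\big| .
$$
The right hand side is unbounded on $\mathcal J$, which contradicts \eqref{eq.deg}.
\end{proof}

Combining Theorem~\ref{thm.exist} with Theorem~\ref{thm.none}, we see that for each $\nu$ the inequality $\inv_q(n)\le\nu n$ has only finitely many solutions $n$. This is the main result of the paper.

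\begin{theorem}\label{thm.main}
For every prime power $q$,
$$
\lim_{n\to\infty}\frac{\inv_q(n)}{n}=\infty .
$$
\end{theorem}

The theorem applies in particular to the Galois invariant symmetric and trisymmetric formulae of \cite{RR}. In view of \eqref{eq.munu}, it also implies the following.

\begin{corollary}\label{cor.nu}
For every prime power $q$, the equivariant complexity $\nu_q(n)$ tends to infinity with $n$.
\end{corollary}

\begin{corollary}\label{cor.index}
Fix $q$ and positive integers $C$ and $k$. For all sufficiently large $n$, no algorithm of length at most $Cn$ for multiplication in $\F_{q^n}$ is invariant under a subgroup of index $k$ in the Galois group.
\end{corollary}

\begin{proof}
Take such an algorithm. Then $k$ divides $n$ and the subgroup is generated by $\varphi^k$. Choose $\theta\in\F_{q^k}$ with trace $1$ over $\F_q$. Replacing each $w_i$ by $\theta w_i$ gives a $\varphi^k$-invariant family of tensors that represents the map $(a,b)\mapsto\theta ab$. Its translate by $\varphi^j$ represents $(a,b)\mapsto\theta^{q^j}ab$. The union of the translates with $0\le j<k$ is therefore an invariant algorithm. Thus $\inv_q(n)\le kCn$, and Theorem~\ref{thm.main} applies.
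\end{proof}

\begin{remark}
By Theorem~\ref{thm.main} and \cite{CE}, the ratio $\inv_q(n)/n$ tends to infinity and is $O(\log n)$. Our argument does not determine its order of growth. In particular, it does not decide whether the logarithmic upper bound is sharp.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Survey} S.\ Ballet, J.\ Pieltant, M.\ Rambaud, H.\ Randriambololona, R.\ Rolland and J.\ Chaumine, \emph{On the tensor rank of multiplication in finite extensions of finite fields and related issues in algebraic geometry}, Russian Math.\ Surveys 76 (2021), 29--89.

\bibitem{Bar} I.\ Barsotti, \emph{Considerazioni sulle funzioni theta}, Symposia Mathematica III, Academic Press, 1970, pp.\ 247--277.

\bibitem{BB} M.\ Bays and E.\ Breuillard, \emph{Projective geometries arising from Elekes--Szab\'o problems}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 54 (2021); arXiv:1806.03422.

\bibitem{BHM} M.\ Bays, M.\ Hils and R.\ Moosa, \emph{Model theory of compact complex manifolds with an automorphism}, Trans.\ Amer.\ Math.\ Soc.\ 369 (2017); arXiv:1502.06521.

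\bibitem{BK} V.\ Buchstaber and I.\ Krichever, \emph{Multidimensional vector addition theorems and the Riemann theta functions}, Internat.\ Math.\ Res.\ Notices 1996, no.\ 10, 505--513.

\bibitem{CC} D.V.\ Chudnovsky and G.V.\ Chudnovsky, \emph{Algebraic complexities and algebraic curves over finite fields}, J.\ Complexity 4 (1988), 285--316.

\bibitem{CE} J.-M.\ Couveignes and T.\ Ezome, \emph{The equivariant complexity of multiplication in finite field extensions}, J.\ Algebra 622 (2023); arXiv:2110.13763.

\bibitem{CL} J.-M.\ Couveignes and R.\ Lercier, \emph{Elliptic periods for finite fields}, Finite Fields Appl.\ 15 (2009), 1--22.

\bibitem{FPS} G.\ Frey, M.\ Perret and H.\ Stichtenoth, \emph{On the different of abelian extensions of global fields}, in: Coding Theory and Algebraic Geometry, Lecture Notes in Math.\ 1518, Springer, 1992, pp.\ 26--32.

\bibitem{Kal} O.\ Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.

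\bibitem{RR} H.\ Randriambololona and \'E.\ Rousseau, \emph{Trisymmetric multiplication formulae in finite fields}, in: Arithmetic of Finite Fields (WAIFI 2020), Lecture Notes in Comput.\ Sci.\ 12542, Springer, 2021.

\bibitem{STV} I.E.\ Shparlinski, M.A.\ Tsfasman and S.G.\ Vl\u adu\c t, \emph{Curves with many points and multiplication in finite fields}, in: Coding Theory and Algebraic Geometry, Lecture Notes in Math.\ 1518, Springer, 1992, pp.\ 145--169.

\bibitem{Zie} M.\ Ziegler, \emph{A note on generic types}, arXiv:math/0608433.

\end{thebibliography}

\end{document}
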